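\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\covol}{\operatorname{covol}}

\title{Closest vectors under base change:\\ counterexamples and sharp bounds}
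\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bost and K\"unnemann attached a \emph{size} to every extension of Euclidean lattices, and asked whether it is invariant under base change from $\Q$ to a number field. Equivalently, is the distance from a point to a lattice unchanged when lattice vectors are allowed to have algebraic integer coefficients? They proved that it is for abelian fields, and for several classes of lattices, which include all lattices of rank at most $3$.

We show that the answer is no in general. The Hilbert class field of the $37$th cyclotomic field gives a counterexample. We also determine the extent of the failure: for lattices of rank at most $r$ and fields of degree at most $d$, the largest factor by which the distance can drop is $\Theta(\sqrt{\min(r,d)})$, and this remains true for totally real fields.

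The upper bound comes from a procedure that rounds algebraic vectors to integral ones. The same procedure proves invariance for all lattices of rank at most $14$, and of rank at most $29$ over totally real fields. It also shows that in bounded degree, every failure comes from one of finitely many fields.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the distance from a point to a lattice. Let $E$ be a Euclidean lattice, that is, a free $\Z$-module of finite rank with a Euclidean norm $|\cdot|$ on $E_\R=E\otimes\R$. For $x\in E_\R$ put
$$\dist(x,E)=\min_{v\in E}|v-x|.$$

Now enlarge the coefficients from $\Z$ to the ring of integers $\cO_K$ of a number field $K$. A vector $v\in E\otimes\cO_K$ has one conjugate $\sigma v\in E_\C$ for each embedding $\sigma:K\to\C$. We extend the norm to $E_\C$ by $|a+ib|^2=|a|^2+|b|^2$, and define
\begin{equation}\label{eq:distK}
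\dist_K(x,E)^2=\min_{v\in E\otimes\cO_K}\ \frac1{[K:\Q]}\sum_{\sigma:K\to\C}|\sigma v-x|^2 .
\end{equation}
Enlarging $K$ can only decrease this quantity, so $\dist_K(x,E)\le\dist(x,E)$. The following question was raised by Bost and K\"unnemann \cite{BK10}, in the language of Arakelov geometry that we recall in Section~\ref{sec:sizes}.

\begin{question}[\cite{BK10}]\label{q:BK}
Is $\dist_K(x,E)=\dist(x,E)$ for every Euclidean lattice $E$, every $x\in E_\R$ and every number field $K$?
\end{question}

To gain anything from algebraic coefficients, the conjugates of $v$ must be close to $x$ on average. But the conjugates of an irrational algebraic integer cannot cluster, and in rank one this immediately gives a positive answer. Our first result is that in large rank the answer is negative.

\begin{theorem}\label{thm:counter}
Let $K$ be the Hilbert class field of $\Q(\zeta_{37})$. There are a Euclidean lattice $E$ of rank $1331$ and a point $x\in E_\R$ such that
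$$\dist(x,E)^2>\tfrac76\,\dist_K(x,E)^2 .$$
\end{theorem}

Our main theorem determines the largest possible drop, up to an absolute constant. Let $R(r,d)$ be the supremum of $\dist(x,E)/\dist_K(x,E)$ over all lattices $E$ of rank at most $r$, all points $x\in E_\R\setminus E$, and all fields $K$ of degree at most $d$.

\begin{theorem}\label{thm:main}
Let $r\ge1$ and $d\ge2$, and put $m=\min(r,d-1)$. Then
$$10^{-4}\sqrt m\ \le\ R(r,d)\ \le\ \sqrt m .$$
The same bounds hold if the supremum is restricted to totally real fields.
\end{theorem}

The rest of the introduction explains where the question comes from, reviews and extends the cases in which it has a positive answer, and describes the ideas behind the two bounds.

\subsection{Sizes of Arithmetic Extensions}\label{sec:sizes}

Consider an exact sequence of Euclidean lattices
$$0\to G\to H\to F\to0,$$
where $G$ has the induced norm and $F$ has the quotient norm. It splits over $\Z$, and it splits orthogonally over $\R$, but usually no single splitting is both integral and orthogonal. Bost and K\"unnemann measure the obstruction by the \emph{size} of the extension. This is the logarithm of the Hilbert--Schmidt distance from the orthogonal splitting $s^\perp$ to the nearest integral splitting.

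The integral splittings form a coset $s_0+\Hom(F,G)$. Hence the size is $\log\dist(x,E)$, where $E=\Hom(F,G)$ and $x=s^\perp-s_0$. Every pair $(E,x)$ arises in this way, already with $F=\Z$. After base change to $\cO_K$, the size becomes $\log\dist_K(x,E)$.

Question~\ref{q:BK} is modelled on the geometry of curves. In characteristic zero, a non-split extension of vector bundles stays non-split on every finite cover, because a splitting on the cover can be averaged by means of the trace. Over $\Z$ averaging introduces denominators, and the question is whether they can be removed at no cost. Theorem~\ref{thm:main} says that in the worst case the cost in size is $\frac12\log m+O(1)$. No other choice of base field restores invariance (Corollary~\ref{cor:base}).

\subsection{Cases of Invariance}

The closest earlier result, and the strongest one we know of, is the following.

\begin{theorem}[\cite{BK10}]\label{thm:BK}
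The equality $\dist_K(x,E)=\dist(x,E)$ holds if $K$ is an abelian extension of $\Q$. It holds for every $K$ if $E$ is an orthogonal direct sum of root lattices and lattices of Voronoi's first kind.
\end{theorem}

Every lattice of rank at most $3$ is of Voronoi's first kind \cite{CS92}, but this fails from rank $4$ on. We prove the upper bound of Theorem~\ref{thm:main} in a more precise form, which covers a much larger range of ranks. Define the increasing sequence
\begin{equation}\label{eq:ck}
c_k=\frac{\bigl(1+\sqrt{1+k/2}\,\bigr)^2}{2\pi^2},
\end{equation}
and put $\nu_K=5/4$ if $K$ is totally real and $\nu_K=3/4$ otherwise.

\begin{theorem}\label{thm:upper}
Let $E$ have rank $r$, let $K$ have degree $d$, and put $m=\min(r,d-1)$. For every $x\in E_\R$,
$$\dist(x,E)^2\le\max\Bigl(1,\frac{c_m}{\nu_K}\Bigr)\,\dist_K(x,E)^2 .$$
If $c_m<\nu_K$, then every vector attaining the minimum in \eqref{eq:distK} belongs to $E$.
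\end{theorem}

Since $c_{14}=0.742\ldots$ and $c_{29}=1.234\ldots$, we get the following.

\begin{corollary}\label{cor:small}
We have $\dist_K(x,E)=\dist(x,E)$ whenever $E$ has rank at most $14$ or $K$ has degree at most $15$. If $K$ is totally real, the same holds whenever $E$ has rank at most $29$ or $K$ has degree at most $30$.
\end{corollary}

In higher degree counterexamples exist, but they come from finitely many sources.

\begin{theorem}\label{thm:finite}
For every $d$ there is a finite set $\cF$ of subfields of $\overline\Q$ with the following property. Every $K\subset\overline\Q$ of degree at most $d$ has a subfield $K'\in\cF$ such that $\dist_K(x,E)=\dist_{K'}(x,E)$ for all $E$ and $x$.
\end{theorem}

For example, Question~\ref{q:BK} has a positive answer for all but finitely many fields of any given prime degree. On the other hand, the word ``abelian'' in Theorem~\ref{thm:BK} cannot be replaced by ``metabelian''. The field in Theorem~\ref{thm:counter} is metabelian, and Proposition~\ref{prop:metabelian} shows that metabelian fields come within a logarithmic factor of the worst case.

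\subsection{Tensor Products, Discriminants and the Counterexample}

The behaviour of \emph{shortest} vectors under tensor products and extension of scalars was studied by Kitaoka \cite[Chapter 7]{Kit93}. The standard source of unexpectedly short tensors is an example of Steinberg \cite[Chapter II, \S9]{MH73}. For a lattice $\Lambda$ of rank $n$, the identity element of $\Lambda^*\otimes\Lambda$ has squared length only $n$. It is therefore shorter than every nonzero decomposable tensor when $\Lambda$ and $\Lambda^*$ are both good packings. It is also classical that ideals in number fields of small root discriminant are good packings \cite{LT87,PR07}.

We apply these two ideas to a particular extension. Let $\cO_K^\vee$ be the dual of $\cO_K$ under the trace form, and consider
\begin{equation}\label{eq:traceext}
0\to\ker(\Tr)\to\cO_K^\vee\xrightarrow{\ \Tr\ }\Z\to0 .
\end{equation}
A splitting over $\Z$ is an element of $\cO_K^\vee$ of trace one. Its field norm is bounded below by integrality, so it is long whenever the discriminant is small. Over $\cO_K$, however, the identity element of $\cO_K^\vee\otimes\cO_K$ is a splitting, and all of its conjugates have length exactly one. The upshot is that invariance fails for \emph{every} field whose degree exceeds the square of its root discriminant.

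\subsection{Isotropic Position and Rounding}

For the upper bound we replace $v\in E\otimes\cO_K$ by a random vector of $E$ with the same mean and a comparable covariance. This task does not involve the norm of $E$, so we are free to choose another one. We choose coordinates in which the conjugates of $v$ have scalar covariance.

In these coordinates integrality becomes a geometric condition. An integral linear form sends $v$ to an algebraic integer, and the conjugates of an irrational algebraic integer have variance at least $3/4$. So, once we restrict to the subspace in which the conjugates vary, the dual lattice has no short nonzero vectors. Poisson summation then gives a distribution on the lattice whose first two moments we know exactly. The test functions we use have compactly supported Fourier transform. Such functions are familiar from transference and packing bounds; see Yudin \cite{Yud96} and Cohn and Elkies \cite{CE03}.

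\subsection{Organization}

Section~\ref{sec:lower} analyzes the extension \eqref{eq:traceext}, and proves Theorem~\ref{thm:counter} and the lower bound in Theorem~\ref{thm:main}. Section~\ref{sec:upper} develops the rounding procedure, proves Theorem~\ref{thm:upper}, and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:finite} proves Theorem~\ref{thm:finite}. Open problems are collected in Section~\ref{sec:open}.

\section{The Trace Extension and the Lower Bound}\label{sec:lower}

We first fix notation. We then attach a lattice and a point to an arbitrary number field, and estimate the two distances. Finally we apply the estimate to three families of fields.

\subsection{Number Fields as Lattices}

The facts in this subsection are standard; see \cite{Neu99}. Let $K$ be a number field of degree $n$ and discriminant $D_K$. Its \emph{root discriminant} is $\delta_K=|D_K|^{1/n}$, and it does not change in unramified extensions. The \emph{codifferent} is the fractional ideal
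$$\cO_K^\vee=\{a\in K:\ \Tr(a\cO_K)\subseteq\Z\}.$$
It has norm $1/|D_K|$. Consequently
\begin{equation}\label{eq:norm}
\prod_{\sigma:K\to\C}|\sigma a|\ \ge\ \frac1{|D_K|}\qquad\text{for every nonzero }a\in\cO_K^\vee .
\end{equation}

Since $\cO_K/\Z$ is torsion-free, $\cO_K$ has a $\Z$-basis $\omega_1,\dots,\omega_n$ with $\omega_1=1$. Let $\omega_1^\vee,\dots,\omega_n^\vee$ be the basis of $\cO_K^\vee$ defined by $\Tr(\omega_i^\vee\omega_j)=1$ for $i=j$ and $0$ otherwise.

The $n$ embeddings of $K$ identify $K\otimes\C$ with $\C^n$. The standard Hermitian form of $\C^n$ is real-valued on $K_\R=K\otimes\R$, because complex conjugation permutes the embeddings. Thus
\begin{equation}\label{eq:T2}
|a|^2=\sum_{\tau:K\to\C}|\tau a|^2
\end{equation}
is a Euclidean norm on $K_\R$, and its extension to $K\otimes\C$ is the standard norm of $\C^n$.

\subsection{The Main Estimate}

\begin{definition}
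Let $K$ have degree $n\ge2$. Define
$$E_K=\{a\in\cO_K^\vee:\Tr a=0\}=\Z\omega_2^\vee\oplus\dots\oplus\Z\omega_n^\vee,\qquad x_K=\frac1n-\omega_1^\vee ,$$
and give $E_K$ the norm \eqref{eq:T2}.
\end{definition}

The lattice $E_K$ has rank $n-1$. Since $\Tr x_K=0$, the point $x_K$ lies in $(E_K)_\R$.

\begin{theorem}\label{thm:trace}
For every number field $K$ of degree $n\ge2$,
$$\dist(x_K,E_K)^2\ \ge\ \frac n{\delta_K^2}-\frac1n,\qquad\qquad \dist_K(x_K,E_K)^2\ \le\ 1-\frac1n .$$
In particular, if $n>\delta_K^2$, then $x_K\notin E_K$ and
\begin{equation}\label{eq:ratio}
\dist(x_K,E_K)^2\ \ge\ \frac n{\delta_K^2}\,\dist_K(x_K,E_K)^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $e\in E_K$ and put $a=e+\omega_1^\vee$. Then $a\in\cO_K^\vee$ has trace $1$, so it is nonzero, and
$$|e-x_K|^2=\sum_\tau\Bigl|\tau a-\frac1n\Bigr|^2=|a|^2-\frac2n\Tr a+\frac1n=|a|^2-\frac1n .$$
By the AM-GM inequality and \eqref{eq:norm},
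$$|a|^2\ \ge\ n\Bigl(\prod_\tau|\tau a|\Bigr)^{2/n}\ \ge\ \frac n{\delta_K^2}.$$
This proves the first inequality.

For the second, consider
$$v=\sum_{i=2}^n\omega_i^\vee\otimes\omega_i\ \in\ E_K\otimes\cO_K .$$
The definition of the dual basis says that the square matrices $(\tau\omega_i^\vee)_{i,\tau}$ and $(\tau\omega_j)_{\tau,j}$ are inverse to each other. Multiplying them in the opposite order gives
$$\sum_{i=1}^n\sigma(\omega_i)\,\tau(\omega_i^\vee)=\begin{cases}1&\text{if }\sigma=\tau,\\0&\text{otherwise.}\end{cases}$$
Since $\omega_1=1$, the left side is the $\tau$-coordinate of $\omega_1^\vee+\sigma v\in K\otimes\C=\C^n$. So $\omega_1^\vee+\sigma v$ is the standard basis vector $e_\sigma$. Therefore, for every $\sigma$,
\begin{equation}\label{eq:allconj}
|\sigma v-x_K|^2=\Bigl|e_\sigma-\frac1n(1,\dots,1)\Bigr|^2=1-\frac1n ,
\end{equation}
which proves the second inequality.

Finally, if $A=n/\delta_K^2>1$, then $A-\frac1n\ge A\bigl(1-\frac1n\bigr)>0$. This gives the last assertion.
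\end{proof}

\begin{remark}
By \eqref{eq:allconj}, all conjugates of $v$ are at the same distance from $x_K$. The theorem is therefore unaffected if the average in \eqref{eq:distK} is replaced by a maximum.
\end{remark}

\subsection{Fields of Small Discriminant}

It remains to supply fields with $n>\delta_K^2$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The field $\Q(\zeta_{37})$ has degree $36$, absolute discriminant $37^{35}$ and class number $37$ \cite{Was97}. Its Hilbert class field $K$ therefore has degree $n=36\cdot37=1332$ and root discriminant $37^{35/36}$. Since $(6/5)^{18}<37$, we have
$$\frac n{\delta_K^2}=\frac{36}{37}\cdot37^{1/18}>\frac{36}{37}\cdot\frac65>\frac76 .$$
Now apply Theorem~\ref{thm:trace}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
By the theorem of Golod and Shafarevich \cite{GS64}, in the form given in \cite{Roq67}, the real quadratic field
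$$F=\Q\bigl(\sqrt{2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19}\,\bigr)$$
has an infinite Hilbert $2$-class field tower. The layers of this tower are totally real, and they are unramified Galois extensions of $F$ whose groups are $2$-groups. A finite $2$-group has a subgroup of every index dividing its order. So for every $n=2^j$ with $j\ge1$ there is a totally real field $K$ of degree $n$ with
$$\delta_K^2=|D_F|=38\,798\,760<\tfrac12\cdot10^8 .$$

Let $n$ be the largest power of two with $n\le m+1$. Then $n\ge2$ and $n>m/2$. The field $K$ has degree at most $d$, and the lattice $E_K$ has rank at most $r$. If $n>\delta_K^2$, then \eqref{eq:ratio} gives $R(r,d)^2\ge n/\delta_K^2$. If $n\le\delta_K^2$, the same inequality holds because $R(r,d)\ge1$. In both cases $R(r,d)^2\ge10^{-8}m$.
\end{proof}

Almost the same growth is achieved by explicit fields that are only one step away from being abelian.

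\begin{proposition}\label{prop:metabelian}
Let $p\ge19$ be prime, and let $K$ be obtained from $\Q(\zeta_p)$ by adjoining the square roots of all its units. Then $K/\Q$ is Galois with metabelian group, it has degree $n=(p-1)2^{(p-1)/2}$, the point $x_K$ is not in $E_K$, and
$$\dist(x_K,E_K)\ \ge\ \frac{\sqrt n}{8\log_2n}\,\dist_K(x_K,E_K).$$
\end{proposition}

\begin{proof}
Let $F=\Q(\zeta_p)$ and $U=\cO_F^\times$. By Dirichlet's unit theorem, $U/U^2$ has order $2^{(p-1)/2}$. A unit that is a square in $F$ is the square of a unit. So by Kummer theory $K/F$ is an elementary abelian $2$-extension of degree $2^{(p-1)/2}$. Since $U$ is Galois-stable, $K/\Q$ is Galois, and its group is metabelian.

Each quadratic subextension has the form $F(\sqrt u)$ with $u\in U$, so its relative discriminant divides $4$. By the conductor-discriminant formula, the relative discriminant of $K/F$ is the product of these, and hence divides $4^{[K:F]}$. It follows that $\delta_K\le4\delta_F<4p$.

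For $p\ge19$ we have $n>16p^2>\delta_K^2$ and $p\le2\log_2n$. The claim now follows from Theorem~\ref{thm:trace}.
\end{proof}

\section{Rounding and the Upper Bound}\label{sec:upper}

The proof of Theorem~\ref{thm:upper} has an arithmetic ingredient and an analytic one. Section~\ref{sec:variance} bounds the variance of an algebraic integer from below. Section~\ref{sec:moments} constructs lattice-valued random vectors with prescribed mean and small covariance. Section~\ref{sec:rounding} combines the two.

\subsection{The Variance of an Algebraic Integer}\label{sec:variance}

From now on it is convenient to normalize the norm \eqref{eq:T2}. For $K$ of degree $d$ and $\alpha\in K_\R$, put
$$\|\alpha\|^2=\frac1d\sum_\sigma|\sigma\alpha|^2,\qquad\quad \Var(\alpha)=\Bigl\|\alpha-\frac{\Tr\alpha}d\Bigr\|^2 .$$
Neither quantity changes when $K$ is enlarged.

\begin{lemma}\label{lem:variance}
Every $\alpha\in\cO_K\setminus\Z$ satisfies $\Var(\alpha)\ge\nu_K$.
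\end{lemma}

\begin{proof}
After subtracting a rational integer from $\alpha$, we may assume that $|\Tr\alpha|/d\le1/2$. Then
$$\Var(\alpha)=\|\alpha\|^2-\Bigl(\frac{\Tr\alpha}d\Bigr)^2\ \ge\ \|\alpha\|^2-\frac14 .$$
The product of the conjugates of $\alpha$ is a nonzero integer, so the AM-GM inequality gives $\|\alpha\|^2\ge1$. This proves the bound $3/4$.

Suppose that $K$ is totally real. Then $\alpha^2$ is a totally positive algebraic integer different from $1$. By a theorem of Siegel \cite{Sie45}, the conjugates of such an integer have average at least $3/2$. Hence $\|\alpha\|^2\ge3/2$, which proves the bound $5/4$.
\end{proof}

\subsection{Lattice Distributions with Prescribed Moments}\label{sec:moments}

For a full-rank lattice $\Gamma$ in a real vector space $W$, we write $\Gamma^*\subset W^*$ for the lattice of linear forms that take integer values on $\Gamma$.

\begin{lemma}\label{lem:moments}
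Let $\Gamma$ be a full-rank lattice in a real vector space $W$ of dimension $k\ge1$. Let $q$ be a positive definite quadratic form on $W^*$, and suppose that $q(y)\ge\nu>0$ for all nonzero $y\in\Gamma^*$. Then for every $w\in W$ and every $c>c_k$ there is a random vector $Z\in\Gamma$ such that
$$\Ex Z=w\qquad\text{and}\qquad \Ex\bigl[y(Z-w)^2\bigr]\le\frac c\nu\,q(y)\quad\text{for all }y\in W^*.$$
\end{lemma}

\begin{proof}
Choose coordinates $W\cong\R^k$ in which $q(y)=\nu|y|^2$. Then every nonzero $y\in\Gamma^*$ has $|y|\ge1$, and it suffices to find $Z$ with mean $w$ and covariance matrix at most $cI$.

Let $\varphi$ be a smooth, real, radial function with compact support in the open ball of radius $1/2$, normalized by $\int\varphi^2=1$. Its Fourier transform $\widehat\varphi(z)=\int\varphi(y)e^{-2\pi i\langle y,z\rangle}dy$ is real and radial. So $g=\widehat\varphi^{\,2}$ is a nonnegative radial Schwartz function. By Plancherel's theorem and symmetry,
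\begin{equation}\label{eq:gmoments}
\int g=1,\qquad\int z\,g(z)\,dz=0,\qquad\int zz^{T}g(z)\,dz=\frac{\int|\nabla\varphi|^2}{4\pi^2k}\,I .
\end{equation}

For any polynomial $h$, the Fourier transform of $hg$ is a linear combination of derivatives of $\varphi*\varphi$. It is supported in the open unit ball, and so it vanishes on $\Gamma^*\setminus\{0\}$. Poisson summation therefore gives
$$\covol(\Gamma)\sum_{z\in\Gamma}h(z-w)\,g(z-w)=\int hg .$$
Taking $h=1$ shows that $\Pr[Z=z]=\covol(\Gamma)\,g(z-w)$ defines a probability distribution on $\Gamma$. Taking $h$ of degree one and two shows that $Z-w$ has the moments \eqref{eq:gmoments}.

It remains to find $\varphi$ with $\int|\nabla\varphi|^2\le4\pi^2kc$. This amounts to a known estimate for the first zero of a Bessel function \cite{Cha82}, and we include the computation. Put
$$a=k/2,\qquad u=\sqrt{a+1},\qquad p=(u+1)/2>1,$$
and let $\psi(y)=(1-|y|^2)^p$ on the unit ball. Integrating in the variable $|y|^2$, and writing $B$ for the beta function, we get
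$$\frac{\int|\nabla\psi|^2}{\int\psi^2}=\frac{4p^2\,B(a+1,2p-1)}{B(a,2p+1)}=\frac{2p\,a\,(a+2p)}{2p-1}=a(u+1)^2=\pi^2k\,c_k .$$
The third equality uses $2p=u+1$ and $a+2p=u(u+1)$, and the last one is \eqref{eq:ck}. Thus the same quotient for $\psi(2y)$ equals $4\pi^2k\,c_k$.

Extended by zero, $\psi(2y)$ is continuously differentiable. Shrinking its support slightly and convolving with a narrow radial bump function changes the quotient by an arbitrarily small amount. After normalization this gives the required $\varphi$.
\end{proof}

\subsection{Rounding an Algebraic Vector}\label{sec:rounding}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\omega_1=1,\omega_2,\dots,\omega_d$ be a $\Z$-basis of $\cO_K$, and let $v=\sum_iv_i\otimes\omega_i$, with $v_i\in E$, attain the minimum in \eqref{eq:distK}. Translating both $v$ and $x$ by $-v_1$, we may assume that $v_1=0$.

Let $W\subseteq E_\R$ be the span of $v_2,\dots,v_d$, and let $k=\dim W\le m$. If $k=0$, then $v\in E$ and there is nothing to prove. So assume $k\ge1$. Then $\Gamma=E\cap W$ is a full-rank lattice in $W$.

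The mean of the conjugates of $v$ is
$$w=\frac1d\sum_\sigma\sigma v=\sum_{i\ge2}\frac{\Tr\omega_i}d\,v_i\ \in\ W .$$
Put $V=\frac1d\sum_\sigma|\sigma v-w|^2$. Then
\begin{equation}\label{eq:split}
\dist_K(x,E)^2=|w-x|^2+V .
\end{equation}

For $y\in W^*$, extended $\C$-linearly to $W\otimes\C$, define
$$\alpha_y=\sum_{i\ge2}y(v_i)\,\omega_i\ \in\ K_\R,\qquad\quad q(y)=\Var(\alpha_y)=\frac1d\sum_\sigma|y(\sigma v-w)|^2 .$$
If $y\ne0$, then some $y(v_i)$ is nonzero, so $\alpha_y\notin\R\cdot1$ and $q(y)>0$. Thus $q$ is positive definite. If in addition $y\in\Gamma^*$, then $\alpha_y\in\cO_K\setminus\Z$, and Lemma~\ref{lem:variance} gives $q(y)\ge\nu_K$.

Fix $c>c_k$, and let $Z\in\Gamma$ be the random vector given by Lemma~\ref{lem:moments}. Let $y_1,\dots,y_k$ be an orthonormal basis of $W^*$ for the \emph{original} norm of $E$. Then $\sum_jq(y_j)=V$. In particular $V>0$, and
$$\Ex|Z-w|^2=\sum_j\Ex\bigl[y_j(Z-w)^2\bigr]\le\frac c{\nu_K}\,V .$$
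Since $Z$ takes values in $E$ and has mean $w$,
$$\dist(x,E)^2\ \le\ \Ex|Z-x|^2\ \le\ |w-x|^2+\frac c{\nu_K}\,V .$$

Let $c$ decrease to $c_k\le c_m$, and compare with \eqref{eq:split}. This proves the inequality. If $c_m<\nu_K$, the comparison gives $\dist(x,E)<\dist_K(x,E)$, which is impossible. So in that case $k=0$, that is, $v\in E$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
From $(1+s)^2\le2+2s^2$ we get $c_m\le(m+4)/(2\pi^2)$. Hence $c_m/\nu_K\le(m+4)/14\le m$ for all $m\ge1$. Since the sequence $c_k$ is increasing, Theorem~\ref{thm:upper} gives $R(r,d)^2\le m$.
\end{proof}

Together, the two bounds show that the drop is unbounded over every base field.

\begin{corollary}\label{cor:base}
Let $K_0$ be a number field of degree $d_0$, and let $r\ge1$. There are a lattice $E$ of rank at most $r$, a point $x\in E_\R\setminus E$ and a finite extension $K_1/K_0$ such that
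$$\dist_{K_0}(x,E)\ \ge\ 10^{-4}\sqrt{r/d_0}\ \dist_{K_1}(x,E).$$
\end{corollary}

\begin{proof}
The proof of the lower bound in Theorem~\ref{thm:main} provides $E$, $x$ and $K$ with $\dist(x,E)\ge10^{-4}\sqrt r\,\dist_K(x,E)$. The upper bound gives $\dist(x,E)\le\sqrt{d_0}\,\dist_{K_0}(x,E)$. Take $K_1$ to be a compositum of $K$ and $K_0$, so that $\dist_{K_1}(x,E)\le\dist_K(x,E)$.
\end{proof}

\section{Fields of Bounded Degree}\label{sec:finite}

We now prove Theorem~\ref{thm:finite}. The plan is to round from $K$ to a subfield $K'$ rather than to $\Q$. This costs nothing unless $K$ contains a small integer outside $K'$. If it does, we adjoin that integer and try again.

For each number field $K'\subset\overline\Q$, fix a $\Z$-basis $\eta_1,\dots,\eta_e$ of $\cO_{K'}$, and put $b(K')=\sum_j\|\eta_j\|$.

\begin{lemma}\label{lem:descent}
Let $K'\subsetneq K$ be number fields with $[K:\Q]\le d$. At least one of the following holds.
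\begin{enumerate}
\item $\dist_K(x,E)=\dist_{K'}(x,E)$ for all $E$ and $x$.
\item There is $\alpha\in\cO_K\setminus K'$ with $\|\alpha\|\le(1+\sqrt{c_d}\,)\,b(K')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b=b(K')$. Let $P:K_\R\to K'_\R$ be the orthogonal projection, and write $P\alpha=\sum_jp_j(\alpha)\eta_j$ with real linear forms $p_j$. The formula $q(\alpha)=\|\alpha-P\alpha\|^2$ defines a positive definite form on $K_\R/K'_\R$. The group $\cO_K/\cO_{K'}$ is torsion-free, and it is a full-rank lattice in this space. Let $\nu$ be the minimum of $q$ on its nonzero elements.

Suppose first that $\nu<c_d\,b^2$, and choose $\alpha\in\cO_K\setminus K'$ with $q(\alpha)=\nu$. After subtracting an element of $\cO_{K'}$, we have $|p_j(\alpha)|\le1$ for all $j$. Then $\|\alpha\|\le b+\sqrt\nu$, and the second alternative holds.

Now suppose that $\nu\ge c_d\,b^2$. Let $\Gamma=\Hom(\cO_K/\cO_{K'},\Z)$. This lattice has rank less than $d$, and its dual is $\cO_K/\cO_{K'}$. The restriction of $p_j$ to $\cO_{K'}$ is integer-valued, so it extends to a homomorphism $g_j:\cO_K\to\Z$, and $p_j-g_j\in\Gamma\otimes\R$.

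Apply Lemma~\ref{lem:moments} with $w=p_j-g_j$ and $c=c_d$, independently for each $j$, and add $g_j$ to the result. We obtain independent random homomorphisms $f_j:\cO_K\to\Z$ such that, for all $\alpha\in K_\R$,
$$\Ex f_j(\alpha)=p_j(\alpha),\qquad\quad\Ex\bigl[(f_j(\alpha)-p_j(\alpha))^2\bigr]\le\frac{c_d}\nu\,q(\alpha)\le\frac{q(\alpha)}{b^2}.$$
Define a random $\Z$-linear map $f:\cO_K\to\cO_{K'}$ by $f(\alpha)=\sum_jf_j(\alpha)\eta_j$, and extend it $\R$-linearly. Then $\Ex f(\alpha)=P\alpha$, and by independence
$$\Ex\|f(\alpha)-P\alpha\|^2\le\frac{q(\alpha)}{b^2}\sum_j\|\eta_j\|^2\le q(\alpha).$$
Every real number $\xi$ lies in $K'_\R$, so it follows that
$$\Ex\|f(\alpha)-\xi\|^2\ \le\ \|P\alpha-\xi\|^2+q(\alpha)\ =\ \|\alpha-\xi\|^2 .$$

Given $v\in E\otimes\cO_K$, let $v'=(\mathrm{id}\otimes f)(v)\in E\otimes\cO_{K'}$. Apply the last inequality to the coordinates of $v$ and $x$ in an orthonormal basis of $E_\R$, and sum. This shows that, in expectation, the mean squared distance from $x$ to the conjugates of $v'$ is at most that for $v$. Hence $\dist_{K'}(x,E)\le\dist_K(x,E)$. The reverse inequality always holds, so the first alternative follows.
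\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\cF_0=\{\Q\}$. Let $\cF_{i+1}$ consist of $\cF_i$ together with all fields $K'(\alpha)$, where $K'\in\cF_i$ and $\alpha$ is an algebraic integer of degree at most $d$ with $\|\alpha\|\le(1+\sqrt{c_d}\,)\,b(K')$. Every conjugate of such an $\alpha$ has absolute value at most $\sqrt d\,\|\alpha\|$, so its minimal polynomial has bounded degree and bounded coefficients. By induction, each $\cF_i$ is finite. We take $\cF=\cF_d$.

Let $K$ have degree at most $d$, and start with $K'=\Q$. Suppose that $K'\in\cF_i$ is a subfield of $K$ for which $\dist_{K'}$ and $\dist_K$ are not identically equal. Then Lemma~\ref{lem:descent} gives a strictly larger subfield $K'(\alpha)\subseteq K$ that belongs to $\cF_{i+1}$. The degree increases at each step, so the process stops after fewer than $d$ steps, at a field with the required property.
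\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We have shown that the size of an extension of Euclidean lattices is not invariant under base change, and that its largest possible decrease is $\frac12\log\min(r,d)+O(1)$. Several quantitative questions remain.

\begin{itemize}
\item What is the smallest rank of a counterexample? By Corollary~\ref{cor:small} and Theorem~\ref{thm:counter}, it lies between $15$ and $1331$.
\item What is $\limsup_{r\to\infty}\,\sup_dR(r,d)^2/r$? Theorem~\ref{thm:upper} shows that it is at most $1/(3\pi^2)$. Theorem~\ref{thm:trace}, applied to Martinet's tower of root discriminant below $92.4$ \cite{Mar78}, shows that it is at least $1/8600$.
\item Which fields $K$ satisfy $\dist_K=\dist$ for all lattices? By Theorem~\ref{thm:trace}, a necessary condition is $\delta_K\ge\sqrt{[K:\Q]}$.
\item Our examples use one special point $x$. Can the covering radius $\max_x\dist(x,E)$ also drop by an unbounded factor under base change?
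\end{itemize}

\end{document}
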